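# A direct proof that Inn B(m,n) is the only normal free Burnside subgroup of Aut B(m,n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atabekyan proved that, for odd $n\ge 1003$ and $m\ge2$, the inner automorphisms form the only normal subgroup of $\operatorname{Aut}B(m,n)$ that is a free Burnside group of exponent $n$. His proof goes through Tarski monsters and several earlier theorems on automorphisms and normalizers. We give a direct counting proof with normal forms that needs none of these. It works for odd $n\ge941$. It also shows that every splitting automorphism of period $n$ of $B(m,n)$ is inner.

## 1. Introduction

Let $B=B(m,n)$ be the free Burnside group of odd exponent $n$ and finite or infinite rank $m\ge2$. For the exponents considered here $B$ has trivial centre. We identify $B$ with $\operatorname{Inn}B$, so that $\theta g\theta^{-1}=\theta(g)$ for $\theta\in\operatorname{Aut}B$.

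**Theorem 1.** *Let $n\ge941$ be odd. If a normal subgroup $N$ of $\operatorname{Aut}B$ is isomorphic to $B(s,n)$ for some rank $s\ge1$, then $N=\operatorname{Inn}B$.*

In particular $\operatorname{Inn}B$ is characteristic in $\operatorname{Aut}B$, so $\operatorname{Aut}B$ is complete by Burnside's criterion.

**Previous work.** For $n\ge1003$ this theorem is due to Atabekyan [6, 7], and I know of no proof other than his. Following Olshanskii [14] and Cherepanov [10], he studies automorphisms through their action on simple quotients of $B$. These quotients are the Tarski monsters of Adian and Lysenok [2], whose construction requires a further Novikov–Adian induction with additional relators. The proof in [6] then draws on his papers on normalizers of free subgroups [3], normal automorphisms [4] and splitting automorphisms [5].

**What is new.** We replace this whole chain by the following statement, which is proved directly and applied twice.

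**Theorem 2.** *Let $n\ge941$ be odd, let $K\neq1$ be a normal subgroup of $B$, and let $\theta\in\operatorname{Aut}B$. If $(g\theta)^n=1$ for all $g\in K$, then $\theta$ is inner.*

The hypothesis says that $\theta^n=1$ and
$$g\,\theta(g)\cdots\theta^{n-1}(g)=1\qquad\text{for all }g\in K.\tag{1}$$
For $K=B$, Theorem 2 answers Ivanov's Question 11.36(b) in the Kourovka Notebook. The best earlier result I know requires the order of $\theta$ to be a prime power [8].

We quote two things about Burnside groups: Adian's theorem on centralizers, and the normal forms with which Atkarskaya, Rips and Tent [9] prove that $B$ is infinite. Neither concerns automorphisms, normal subgroups or quotients of $B$.

**The idea.** A nonempty normal form that is trivial in $B$ contains a power with exponent close to $n/2$. We choose $g$ so that none of the $n$ factors in (1) contains such a power, and so that the junctions between the factors are generic. The power must then repeat one junction more than $n/3$ times. But the $i$-th and $j$-th generic junctions can look alike only if $\theta^{i-j}$ is inner. Since $n$ is odd, this forces $\theta$ to be inner.

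Inserting generic short elements to prevent cancellation is a familiar device from ping-pong arguments, as in the work of Abels–Margulis–Soifer and Gouëzel's pivoting method.

## 2. Centralizers, and the deduction of Theorem 1

For odd $n\ge665$, the group $B$ is infinite and the centralizer of each nontrivial element is cyclic, hence has order at most $n$ [1, Chapter VI]. The case of infinite rank follows at once from that of finite rank.

**Lemma 1.** *Let $1\neq K\trianglelefteq B$. Then $K$ is infinite, and $C_K(\psi)$ has infinite index in $K$ whenever $1\ne\psi\in\operatorname{Aut}B$.*

*Proof.* Nontrivial conjugacy classes of $B$ are infinite, so $K$ is infinite. Suppose that $C=C_K(\psi)$ has finite index in $K$, and let $g\in B$. For every $x$ in the infinite group $C\cap g^{-1}Cg$ we have $\psi(g)x\psi(g)^{-1}=gxg^{-1}$. Thus $g^{-1}\psi(g)$ has infinite centralizer, and $\psi(g)=g$. ∎

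**Proof of Theorem 1 from Theorem 2.** Put $K=N\cap B$. It contains $\theta(g)g^{-1}$ for all $\theta\in N$ and $g\in B$, so $K\ne1$. Since $N$ has exponent $n$, Theorem 2 shows that every $\theta\in N$ is inner. Hence $N\trianglelefteq B$.

By Lemma 1, $N$ is infinite, so $s\ge2$, and conjugation embeds $B$ in $\operatorname{Aut}N$. The image has exponent $n$ and contains $\operatorname{Inn}N$. Theorem 2, applied to the free Burnside group $N$ with $K=N$, shows that the image equals $\operatorname{Inn}N$. Hence $B=N$. ∎

The next lemma supplies the generic elements.

**Lemma 2.** *Let $1\ne K\trianglelefteq B$ and $B\le G\le\operatorname{Aut}B$ with $[G:B]<\infty$. There are arbitrarily large finite sets $U\subset K$ such that every equation $h^{-1}\psi h=\psi'$, with $\psi,\psi'\in G$ and $\psi\neq1$, has at most two solutions $h\in U$.*

*Proof.* The solutions in $K$ lie in one right coset of $C_K(\psi)$. Given a finite set $U$ with the stated property, we enlarge it. If a right coset of $C_K(\psi)$ contains distinct $u,u'\in U$, then $\psi$ lies in the finite group $C_G(u'u^{-1})$. So there are only finitely many such cosets with $\psi\ne1$.

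A group is never a finite union of cosets of subgroups of infinite index (B. H. Neumann [13]). By Lemma 1, some element of $K$ therefore lies outside these cosets and outside $U$. Add it to $U$. ∎

## 3. Normal forms

From now on $n\ge941$ is odd and $k=n/2-77$. Then
$$k>393,\qquad k-2>n/3.\tag{2}$$
We write $\equiv$ for letter-by-letter equality of words. A word is *primitive* if it is nonempty, cyclically reduced and not a proper power.

Let $X$ be a finite alphabet with $|X|\ge2$. The paper [9] constructs disjoint sets $R_1,R_2,\dots$ of primitive words, each closed under inversion and cyclic shifts. The free Burnside group $B(X)$ is the direct limit of the groups
$$\Gamma_r=\langle X\mid c^n=1,\ c\in R_1\cup\dots\cup R_r\rangle.$$
It also constructs sets $\mathrm{Can}_r$ of reduced words, closed under inversion, containing exactly one representative of each element of $\Gamma_r$. The set $\mathrm{Can}_0$ consists of all reduced words.

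For a given $r$ we use the following terms.

- A *period* is a primitive word not in $R_1\cup\dots\cup R_r$.
- A *marker* is a word $c^{15}$, where $c$ is a period. A word is a *block* if it contains a marker, and is *plain* otherwise.
- A *run* with period $c$ is a subword $\sigma$ of a positive power of $c$. Its *exponent* is $|\sigma|/|c|$. We write $e(w)$ for the largest exponent of a run in $w$.

We need four properties of the construction.

**(C1)** If $c,c'\in R_i$, then $c^{16}$ is not a prefix of $c'$.

**(C2)** If $w\in\mathrm{Can}_r$ and $e(w)\le k$, then $w\in\mathrm{Can}_{r'}$ for all $r'\ge r$. In particular, such a word is nontrivial in $B(X)$ unless it is empty.

**(C3)** For $x,y\in\mathrm{Can}_r$, let $x\cdot y\in\mathrm{Can}_r$ represent their product in $\Gamma_r$. Then
$$x\equiv x'd_1z,\qquad y\equiv z^{-1}d_2y',\qquad x\cdot y\equiv x'd_3y',$$
with $d_1,d_2,d_3$ plain.

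**(C4)** Every element of $B(X)$ is represented by a word that, for all large $r$, is plain and lies in $\mathrm{Can}_r$.

*Sources.* Properties (C1)–(C3) come from IH 5, IH 4 and IH 10 of [9, Section 3], where the nesting constant is $\tau=15$.

For (C4), the canonical forms of a word stabilize as $r\to\infty$ [9, Section 8]. Suppose the stable word were $pc^{15}q$, with $c$ primitive and in no $R_i$. By IH 11, the exponent of a marker in a canonical word can be increased freely, so $pc^{15+n}q$ would also be canonical for all large $r$. This is impossible, since the two words are equal in $\Gamma_r$ for large $r$.

The paper [9] is a preprint. Matveeva, Miasnikov and Stepanov [12] repair several steps in it and report a complete proof and a Lean formalization of the construction with $\tau=12$. Their version also implies (C1)–(C4). In (C3) we use their correction of a misprinted index in the definition of a canonical triangle [12, §2.2]. For a recent application of these normal forms to nonamenability, see [11].

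### Counting markers

Fix $r$, put $\Gamma=\Gamma_r$, and identify the elements of $\Gamma$ with their canonical words. Let the *size* $\|w\|$ of a word be the largest number of disjoint occurrences of markers in it. Adding a letter increases the size by at most one. A word of size $l\ge1$ is a concatenation of $l$ blocks. The definitions and (C3) give
$$\|uv\|\le\|u\|+\|v\|+1,\qquad \|x\cdot y\|\le\|x\|+\|y\|+2,\qquad e(w)<15(\|w\|+1).\tag{3}$$
Two occurrences of a marker $c^{15}$ start at least $|c|$ letters apart, because $c$ is primitive. Taking every fifteenth occurrence gives a disjoint family. Hence
$$\text{a given block occurs at most }15\|w\|\text{ times in }w.\tag{4}$$

**Lemma 3.** *For distinct $a_1,a_2\in X$, some canonical word in $a_1,a_2$ has size at least $9$.*

*Proof.* We use a Toeplitz word for the prime $\ell=137$. Let $T$ be the infinite word whose $i$-th letter is $a_1$ or $a_2$ according as the $\ell$-adic valuation of $i$ is even or odd. If $c_j$ is its prefix of length $\ell^j$, then $c_j^{136}$ is also a prefix of $T$.

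The word $T$ contains no nonempty power $u^{2\ell}$. Indeed, write $|u|=\ell^jq$ with $\ell\nmid q$. Such a power would have equal letters at positions $\ell^j(x+iq)$, $0\le i<2\ell$, for some $x$. But these positions include one of valuation $j$ and one of valuation $j+1$.

It follows that every $c_j$ is primitive, since otherwise it would be an $\ell$-th power. Also $c_j^{136}$ is canonical, by (C2) applied in rank $0$. By (C1), no two of $c_0,\dots,c_r$ lie in the same $R_i$. So one of them is a period, and its $136$-th power has size at least $9$. ∎

## 4. Generic junctions

We show that, for most $h$, the product $x\cdot h\cdot y$ has little cancellation and does not join a long run of $x$ to a long run of $y$.

**Lemma 4.** *Let $v$ be a word of size $4$, and let $y\in\Gamma$. For all but at most $15\|y\|$ plain elements $h\in\Gamma$, the following holds. For every $x\in\Gamma$ of the form $x\equiv x_0v$,*
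$$x\cdot h\cdot y\equiv x_0v'Dy',$$
*where $v'$ is a prefix of $v$, $\|D\|\le2$, and $y\equiv py'$ with $\|p\|\le7$.*

*Proof.* Write $v\equiv b_1b_2b_3b_4$ with each $b_i$ a block. Apply (C3) to $x$ and $h$. Since $h$ is plain, the suffix removed from $x$ has size at most $1$, so it lies within $b_3b_4$. Thus
$$x\cdot h\equiv x_0b_1b_2w,$$
where $w$ is a prefix of $b_3b_4$ followed by two plain words, and $w=b_3b_4h$ in $\Gamma$.

Now apply (C3) to $x\cdot h$ and $y$. If the cancelled suffix $z$ contains the suffix $b_2w$, then $y$ begins with $w^{-1}b_2^{-1}$. In that case $w$, and hence $h$, is determined by an occurrence of $b_2^{-1}$ in $y$. By (4) this excludes at most $15\|y\|$ values of $h$, independently of $x_0$.

Otherwise $z$ is a suffix of $b_2w$. The plain word $d_1$ cannot cover $b_1$, so $x_0$ survives. It is followed by a prefix of $v$, at most three plain words, and $y'$. Finally, $\|z\|\le\|v\|+2=6$, so $p\equiv z^{-1}d_2$ has size at most $7$. ∎

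Taking inverses gives a mirror image of Lemma 4.

We now view words as paths in the Cayley graph of $\Gamma$. The *sides* of a product $x_1\cdot\ldots\cdot x_l$ are the consecutive paths labelled $x_1,\dots,x_l$, starting at $1$. Induction on (C3) gives:

**(P)** The path from $1$ labelled by the canonical word $x_1\cdot\ldots\cdot x_l$ consists of one possibly empty subpath of each side, in order, separated by $l-1$ plain paths.

Let $\sigma$ be a path labelled by a run with period $c$. A side *follows* $\sigma$ if the two have a common directed subpath of length $31|c|$.

**Lemma 5.** *Let $x,y\in\Gamma$. Call $h\in\Gamma$ aligning for $(x,y)$ if the sides $x$ and $y$ of $x\cdot h\cdot y$ follow a common run. The aligning elements have at most $225\,n\|x\|^2\|y\|$ images in $B(X)$.*

*Proof.* Cut $x$ from the left into shortest possible blocks, leaving a plain remainder. There are at most $\|x\|$ of these blocks. Every marker in $x$ contains the last letter of one of them. So every subword of size at least $2$ contains one of them entirely.

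Suppose both sides follow $\sigma$, with period $c$. The first $30|c|$ letters of the subpath shared with $x$ contain one of the chosen blocks $b$, starting at a vertex $p$. The word $b$ occurs again in $x$ one period later, at a vertex $p'$. It also occurs in the subpath shared with $y$, a whole number of periods from $p$ along $\sigma$. If $q$ is the prefix of $y$ before this occurrence, then
$$xhq\in p\,\langle p^{-1}p'\rangle\quad\text{in }\Gamma.$$
There are at most $\|x\|$ choices for $(b,p)$. By (4), there are then at most $15\|x\|$ choices for $p'$ and $15\|y\|$ for $q$. A cyclic subgroup of $B(X)$ has at most $n$ elements. ∎

## 5. Proof of Theorem 2

In this section *bounded* means bounded in terms of $n$ alone. Apply Lemma 2 to $G=B\langle\theta\rangle$, taking $|U|$ sufficiently large in terms of $n$.

Let $a_1,a_2$ be two free generators of $B$. Choose a finite part $X$ of the basis such that $B(X)\le B$ contains $\theta^i(u)$ for all $u\in U\cup\{a_1,a_2\}$ and $i\in\mathbb Z/n$. By (C4), we can fix $r$ so that each $\theta^i(u)$ is represented by a plain element $u^{(i)}$ of $\Gamma=\Gamma_r$, with $a_1^{(0)}=a_1$ and $a_2^{(0)}=a_2$. For fixed $i$, distinct $u\in U$ give elements $u^{(i)}$ that are distinct in $B$.

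### Step 1. An element with one image of size at least 9 and no large image

*There are $y\in B$ and representatives $y_i\in\Gamma$ of $\theta^i(y)$, for $i\in\mathbb Z/n$, with $\|y_0\|\ge9$ and all $\|y_i\|\le10$.*

For a word $w$ in $a_1^{\pm1},a_2^{\pm1}$, put $w^{(i)}=w(a_1^{(i)},a_2^{(i)})\in\Gamma$. This element represents $\theta^i(w)$. By Lemma 3, there is a shortest $w$ such that $\|w^{(i_0)}\|\ge9$ for some $i_0$. Deleting the last letter of $w$ and using (3) gives $\|w^{(i)}\|\le8+2$ for every $i$. Take $y=\theta^{i_0}(w)$ and $y_i=w^{(i+i_0)}$.

### Step 2. An element of K whose images all have many markers and no high power

*Put $M=20000$. There are $g\in K$ and representatives $Y_i\in\Gamma$ of $\theta^i(g)$, of bounded size, such that $\|Y_i\|\ge M$ and $e(Y_i)<317$ for all $i$.*

Put $t=30Mn$. For $u_0,\dots,u_t\in U$ define
$$Y_i=u_0^{(i)}\cdot y_{i+1}\cdot u_1^{(i)}\cdot y_{i+1}^{-1}\cdot u_2^{(i)}\cdot y_{i+2}\cdot u_3^{(i)}\cdot y_{i+2}^{-1}\cdot\ldots\cdot u_t^{(i)}.$$
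Since $K$ is normal, $Y_0$ represents an element $g\in K$, and $Y_i$ represents $\theta^i(g)$. All subproducts have bounded size, by (3).

Fix $i$ and drop it from the notation, writing
$$Y=u_0\cdot z_1\cdot u_1\cdot\ldots\cdot z_t\cdot u_t=P_j\cdot u_j\cdot Q_j\qquad(0\le j\le t).$$
Here $P_j$ and $Q_j$ are the products of the factors before and after $u_j$. At least $15M$ of the $z_j$ equal $y_0$. Write $y_0\equiv\tilde v\,b\,v$, where $b$ is a block and $\|\tilde v\|=\|v\|=4$. We require the following.

1. No $u_j$ is aligning for $(P_j,Q_j)$.
2. Whenever $z_j=y_0$, the word $P_j=P_{j-1}\cdot u_{j-1}\cdot y_0$ ends with $bv$, and $u_j$ is not exceptional in Lemma 4 for $v$ and $Q_j$.
3. The elements $P_1,\dots,P_t$ are pairwise distinct.

Over all $i$, this is a bounded number of conditions. Each excludes a bounded number of values of one $u_j\in U$ when the others are fixed. For the first requirement this is Lemma 5. For the second it is Lemma 4 and its mirror image. For the third, an equation $P_j=P_{j'}$ with $j<j'$ determines $u_j$. So the proportion of excluded tuples is at most a bounded multiple of $1/|U|$, and we can fix a tuple satisfying all the conditions.

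If $z_j=y_0$, then $P_j\equiv\pi_jbv$ for some $\pi_j$, and $Y$ begins with $\pi_jb$ by Lemma 4. The $\pi_j$ are distinct, so $b$ occurs at least $15M$ times in $Y$. Hence $\|Y\|\ge M$ by (4).

Let $\sigma$ be a run in the path $Y$. Take the least $j\ge1$ such that the side $Q_j$ does not follow $\sigma$; it exists because $Q_t$ is empty. Then $P_{j-1}$ does not follow $\sigma$ either: it is empty if $j=1$, and otherwise the first requirement applies. Apply (P) to
$$Y=P_{j-1}\cdot u_{j-1}\cdot z_j\cdot u_j\cdot Q_j.$$
It splits $\sigma$ into pieces on $P_{j-1}$, $z_j$ and $Q_j$, and six plain pieces. Since $e(z_j)<165$ by (3), the exponent of $\sigma$ is less than $31+165+31+6\cdot15=317$.

### Step 3. The relation and its junctions

The $Y_i$ are now fixed. For $h\in U$, put
$$W=Y_0\cdot h^{(0)}\cdot Y_1\cdot h^{(1)}\cdot\ldots\cdot Y_{n-1}\cdot h^{(n-1)}.$$
By (1) applied to $gh$, the word $W$ is trivial in $B$.

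From here on, indices are ordinary integers. For $0\le i<n$ write $Y_i\equiv p_iZ_iv_i$ with $\|p_i\|=8$ and $\|v_i\|=4$. Then $\|Z_i\|\ge M-14$. Let $Y_n$, $p_n$, $Z_n$ and $Z_{-1}$ be empty.

Discard the boundedly many $h$ for which some $h^{(i)}$ is aligning for $(Y_i,Y_{i+1})$, or is exceptional in Lemma 4 for $v_i$ and $Y_{i+1}$. Applying Lemma 4 repeatedly, from left to right, gives
$$W\equiv J_{-1}Z_0J_0Z_1J_1\cdots Z_{n-1}J_{n-1}.\tag{5}$$
Here $J_{-1}\equiv p_0$. For $i\ge0$, the *junction* $J_i$ consists of a prefix of $v_i$, a word $D_i$ of size at most $2$, and a suffix of $p_{i+1}$. Thus
$$\|J_i\|\le16,\qquad J_i=v_i\,h^{(i)}p_{i+1}\ \text{ in }\Gamma.\tag{6}$$
Only the junctions depend on $h$.

For $0\le i\le n-2$, fix a suffix $A_i$ of $Z_i$ and a prefix $A_i'$ of $Z_{i+1}$, each of size $19$ and each cut into $19$ blocks. Call $V_i\equiv A_iJ_iA_i'$ the $i$-th *window*. Its size is at most $56$.

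**Claim.** *After discarding boundedly many further $h$, every occurrence of the word $V_i$ in $W$ contains in its interior a junction $J_j$ such that $\theta^{i-j}$ is inner.*

An occurrence of $V_i$ is too small to contain any $Z_j$, so it lies in some $Z_jJ_jZ_{j+1}$. Of the $19$ blocks in its copy of $A_i$, at most $16$ lie inside $J_j$ and at most two cross an endpoint of $J_j$. So one of them, say $b$, lies in $Z_j$ or $Z_{j+1}$. The same holds for a block $b'$ of $A_i'$.

Compare the word between $b$ and $b'$ in the original window with the word between them in this occurrence. By (6), we obtain one of the following equations in $B$:
$$\alpha\,\theta^i(h)\,\beta=1\qquad\text{or}\qquad\alpha\,\theta^i(h)\,\beta=\theta^j(h).$$
The first arises when the copies of $b$ and $b'$ lie in the same $Z$. The second arises when they lie on opposite sides of $J_j$.

The coefficients $\alpha,\beta\in B$ are determined by $i$, $j$, the two chosen blocks, and their positions in the fixed words $Z_j,Z_{j+1}$. By (4), all these equations belong to a bounded list that does not depend on $h$.

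An equation of the first kind has at most one solution. An equation of the second kind prescribes $h^{-1}\psi h$, where $\psi=\theta^{-j}\alpha\theta^i\in G$. If $\theta^{i-j}$ is not inner, then $\psi\ne1$, so there are at most two solutions in $U$. Discarding the solutions in these two cases proves the Claim.

### Step 4. The high power

Since $U$ is large, we can fix an $h$ that has not been discarded. By (5), $W$ is nonempty. As it is trivial in $B$, (C2) gives a run $\sigma$ in $W$ with exponent greater than $k>393$. Let $c$ be its period.

*The run $\sigma$ contains some $Z_l$.* Otherwise it lies in some $Z_iJ_iZ_{i+1}$. For $i=-1$ this contradicts $e(Y_0)<317$. For $i\ge0$, it consists of a subpath of the side $Y_i$, a subword of $D_i$, and a subpath of the side $Y_{i+1}$. These sides do not both follow $\sigma$, because $h^{(i)}$ is not aligning. So the exponent is less than $317+45+31=393$, a contradiction.

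*Every subword of $\sigma$ of size at most $56$ is shorter than $c$.* Otherwise some cyclic shift $c'$ of $c$ has size at most $56$. The word $Z_l$ is a run of exponent less than $317$, so it is a subword of $(c')^{318}$. This gives $\|Z_l\|<318\cdot57<M-14$, a contradiction.

*The run $\sigma$ contains a window.* Otherwise each of its two parts outside $Z_l$ lies within a window, within $J_{-1}$, or within $J_{n-1}$. Both parts are then shorter than $c$, and the exponent is less than $319$, again a contradiction.

So $\sigma$ contains a window $V_i$, and $|V_i|<|c|$. Shifting it by multiples of $|c|$ gives more than $k-2$ disjoint occurrences of $V_i$ in $\sigma$. By the Claim and (2), $\theta^{i-j}$ is inner for more than $n/3$ values of $j\in\{0,\dots,n-1\}$.

The number of such $j$ is exactly $n/d$, where $d$ is the order of $\theta$ in $\operatorname{Out}B$. Hence $d<3$. Since $d$ divides the odd number $n$, we have $d=1$, and $\theta$ is inner. ∎
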